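\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof}}{\hfill $\Box$\medskip\par}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{On parametric Borel summability for nonlinear Cauchy problems with vanishing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \begin{center}{\bf Abstract}\end{center}
We consider nonlinear symmetrizable hyperbolic systems in any space dimension, perturbed by a viscous term with a small parameter
$\epsilon$. The viscosity may be nonlinear and may act on some of the unknowns only. The class contains the incompressible
Navier-Stokes equations and the compressible Navier-Stokes-Fourier system. The formal solution in powers of $\epsilon$ is computed
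from the inviscid flow and diverges in general. For analytic data of arbitrary size, we prove that it is Borel summable on every
time interval on which the inviscid flow is smooth, and that its sum solves the viscous problem exactly. The proof constructs
solutions for complex viscosities in a disc tangent to the imaginary axis at the origin. When all the unknowns are diffused,
we show that summability holds, uniformly in the variable $\epsilon t$, if and only if the datum is analytic. Examples show
that the result fails past the gradient catastrophe, on sectors of aperture larger than $\pi$, and for nonsymmetric viscosities.}
\bigskip

\section{Introduction}

This paper deals with singularly perturbed initial value problems
\begin{equation}
\partial_t u=\Pi\big(F(u,\nabla u)+\epsilon\, G(u,\nabla u,\nabla^2u)\big),\qquad u(0,x)=\phi(x), \label{intro}
\end{equation}
where $x$ lies in the torus $\mathbb{T}^d$ or in $\mathbb{R}^d$, $d\geq1$, and $u$ is vector valued. The functions $F,G$ are analytic,
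and $\Pi$ is the identity or a projector such as that of Leray. For $\epsilon=0$ the system is symmetrizable hyperbolic. The term
$G$ is a viscosity, symmetric with respect to the same symmetrizer, which may be absent from some of the equations. The precise
assumptions are (H1)--(H3) in Section 3. The two leading examples are the incompressible Navier-Stokes equations
\begin{equation}
\partial_tu+(u\cdot\nabla)u+\nabla p=\epsilon\Delta u,\qquad \mathrm{div}\,u=0, \label{NS}
\end{equation}
and the Navier-Stokes-Fourier system (\ref{NSF}) of gas dynamics.

Let $u_0$ be a smooth solution of the inviscid problem on $[0,T]$. Then (\ref{intro}) has a unique formal solution
$\hat u=\sum_{n\geq0}u_n(t,x)\epsilon^n$, in which each $u_n$, $n\geq 1$, is found by solving the linearized inviscid system. Two
derivatives are lost at each step, and $\hat u$ diverges in general. We ask whether the viscous solution can be recovered from it.

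Our starting point is the work of A. Lastra and S. Malek \cite{lama}, continued in \cite{lama2}. They prove $k-$summability in
$\epsilon$ for problems with zero initial data of the form
$$ Q(\partial_z)\partial_tu=(Q_1(\partial_z)u)(Q_2(\partial_z)u)+\sum_{l=1}^D\epsilon^{\Delta_l}t^{d_l}\partial_t^{\delta_l}R_l(\partial_z)u
+c_0R_0(\partial_z)u+f. $$
There, the degree of $Q$ is at least that of the other polynomials, so no space derivative is lost. The divergence comes from an
irregular singularity in the variable $\epsilon t$. A Laplace transform in that variable gives small solutions, for small times,
on sectors in $\epsilon$ which cover a punctured disc, and the Ramis-Sibuya theorem applies.

Among the motivations for the subject, \cite{lama} quotes singular perturbations of hyperbolic equations, such as the generalized
Burgers equations of B. Dubrovin and M. Elaeva \cite{duel}. That method does not reach them. In (\ref{intro}) the parameter
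multiplies the highest space derivatives, the limit is a large solution which may break down in finite time, and for
$\re\epsilon<0$ there is in general no solution at all. We prove summability for this class. For $R>0$, we write
$$ D_R=\{\epsilon\in\mathbb{C}^{\ast}:\re(1/\epsilon)>R\} $$
for the open disc with diameter $(0,1/R)$.\medskip

\noindent{\bf Main results} {\it Assume (H1)--(H3). In particular, $T$ is any time up to which the inviscid solution is smooth.
Let $\phi$ be analytic and $s>d/2+2$. Theorems 1 and 2 provide constants $R,C,K>0$ and a solution $u(t,\epsilon)$ of (\ref{intro}),
defined for $0<t\leq T$, $\epsilon t\in D_R$ and holomorphic in $\epsilon$, such that
\begin{equation}
\Big\|u(t,\epsilon)-\sum_{n<N}u_n(t)\epsilon^n\Big\|_{H^s}\leq CK^NN!\,|\epsilon t|^N \label{main_intro}
\end{equation}
for all $N\geq0$. The Borel transform $\omega(t,\tau)=\sum_{n\geq0}u_n(t)\tau^n/n!$ converges near $\tau=0$ and extends
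holomorphically, with exponential growth, to a half strip around $\mathbb{R}_+$. Moreover,
$$ u(t,\epsilon)=\frac1\epsilon\int_0^{+\infty}\omega(t,\tau)e^{-\tau/\epsilon}d\tau. $$
Conversely, if the viscosity acts on all the unknowns and (\ref{main_intro}) holds for a smooth datum $\phi$, then $\phi$ is analytic
(Theorem 3).}\medskip

Thus, for analytic data and small viscosity, a Navier-Stokes flow is exactly the Borel sum of its perturbation series around the Euler
flow, on any compact time interval which precedes the first singularity of the latter (Corollary 1). For (\ref{NS}) in dimension
two, $T$ is arbitrary. Truncating the series at an order proportional to $1/|\epsilon t|$ leaves an error $O(e^{-c/|\epsilon t|})$.

Section 7 shows that the other restrictions are also needed. The disc cannot be replaced by a sector of aperture larger than $\pi$,
so the right notion here is summability in the sense of Nevanlinna, and not the $k-$summability of \cite{lama}. After the
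gradient catastrophe the result fails for the Burgers equation, even away from the shocks. It also fails for some
dissipative but nonsymmetric viscosities.\medskip

The summability of formal solutions of PDEs was first studied by D. Lutz, M. Miyake and R. Sch\"afke \cite{lumisc}, who characterized
it in terms of the datum for the heat equation. Wide classes of linear equations were then treated by W. Balser \cite{ba} and by
H. Tahara and H. Yamazawa \cite{taya}, and the Burgers equation by G. \L ysik \cite{ly} through the Cole-Hopf transform. The
result closest to ours is that of O. Costin and S. Tanveer \cite{cota}, who summed the Taylor series in time of the solution of
(\ref{NS}) in $\mathbb{R}^3$ on a disc $\re(1/t)>\alpha$. All these works concern expansions at $t=0$ with a fixed viscosity.
Summability in a parameter is known for several classes of ordinary differential equations (see \cite{camosc} and the recent
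paper \cite{ksmi}) and for some semilinear first order systems \cite{yayo}.

On the side of fluid mechanics, the convergence of Navier-Stokes flows to smooth Euler flows is classical, see T. Kato \cite{ka},
P. Constantin \cite{co} and N. Masmoudi \cite{mas}. F. Cheng, W.-X. Li and C.-J. Xu \cite{chlixu} obtained it, with a rate, in spaces of
functions which are Gevrey in $x$. We know of no earlier proof of summability in the viscosity for a nonlinear equation, apart from
the cases where the Cole-Hopf transform reduces the question to a Laplace integral.\medskip

We now describe the proof. We first show that $\hat u$ is Gevrey of order 1 on the whole of $[0,T]$. All the space derivatives of
all the $u_n$ are collected in one majorant series, in the spirit of the formal norms of L. Boutet de Monvel and P. Kr\'ee
\cite{bokr}. This series obeys a scalar inequality of Hopf type, which can be integrated over any time interval. For $n=0$ we
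recover the propagation of analyticity known from \cite{babe} and \cite{alme}.

The main step is the construction of solutions for complex $\epsilon$. When $\epsilon$ is nearly imaginary the viscous term is mostly
dispersive. Furthermore the solution is complex, and this destroys hyperbolicity: in (\ref{NSF}) the density is transported by a complex
velocity and has no diffusion of its own. Analytic norms with a decreasing radius, as in \cite{fote} and \cite{leol}, can absorb
such first order terms. However, a radius of size $\delta$ does not commute with a variable viscosity, and it creates second order
errors of size $|\epsilon|\delta$, whereas the dissipation has size $\re\epsilon$. Since $u-u_0$ is of size $|\epsilon|$, we need
$$ |\epsilon|/\delta\quad\mbox{and}\quad|\epsilon|\delta/\re\epsilon $$
to be small together. Such a $\delta$ exists exactly when $\re(1/\epsilon)$ is large. We therefore work on a strip whose width is
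proportional to $|\epsilon|$, and the estimates close on the very disc that Nevanlinna's theorem requires.

Finally, the partial sums of $\hat u$ are approximate fixed points of the contraction which produces $u$, and this gives
(\ref{main_intro}). The idea of combining a Gevrey formal solution with a stability estimate was used by P. G\'erard \cite{ge} for the
semiclassical Schr\"odinger equation with a real parameter.\bigskip

\noindent The paper is organized in the following way.\\
In Section 2, we introduce the function spaces and the majorant series.\\
In Section 3, we state the assumptions and prove Gevrey bounds for the formal solution.\\
In Section 4, we solve the linearized problem with complex viscosity.\\
In Section 5, we construct the actual solutions (Theorem 1).\\
In Section 6, we identify them with the Borel sum of $\hat u$ (Theorem 2) and give applications.\\
In Section 7, we prove the converse (Theorem 3) and give three counterexamples.

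\section{Banach spaces of analytic functions and majorant series}

Let $\Omega$ be $\mathbb{T}^d=(\mathbb{R}/2\pi\mathbb{Z})^d$ or $\mathbb{R}^d$. Let $\Lambda=(1-\Delta)^{1/2}$ be the Fourier
multiplier with symbol $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The letters $C,c$ denote positive constants which may change from line to line.

\begin{defin} For $\sigma\geq0$ and $s\in\mathbb{R}$, let $H^{\sigma,s}$ be the space of complex valued distributions on $\Omega$ with finite norm
$$ \|f\|_{\sigma,s}=\|e^{\sigma\Lambda}\Lambda^sf\|_{L^2(\Omega)}. $$
We write $H^s=H^{0,s}$, $\|f\|_s=\|f\|_{0,s}$ and $H^\infty=\cap_sH^s$. We say that $f$ is analytic if $f\in H^{\sigma,0}$ for some $\sigma>0$.
When $\Omega=\mathbb{R}^d$, we extend the norms by setting $\|a+f\|_{\sigma,s}=|a|+\|f\|_{\sigma,s}$ for constants $a$.
\end{defin}

On the torus this is the usual real analyticity. For $s>d/2$, the elements of $H^{\sigma,s}$ extend to bounded holomorphic functions
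on the strip $|\mathrm{Im}\,x|<\sigma$. From $\langle\xi\rangle\leq1+\sum_j|\xi_j|$ we get
\begin{equation}
\|f\|_{\sigma,s}\leq e^\sigma\sum_{\alpha\in\mathbb{N}^d}\|\partial^\alpha f\|_s\frac{\sigma^{|\alpha|}}{\alpha!}. \label{norms}
\end{equation}
Conversely, if $f$ is analytic, the right hand side is finite for small $\sigma>0$, because
$\|\partial^\alpha f\|_s\leq|\alpha|!\,\sigma_0^{-|\alpha|}\|f\|_{\sigma_0,s}$.

The first lemma concerns products and analytic nonlinearities.

\begin{lemma} Let $k\geq k_0>d/2$. The following statements hold with constants independent of $\sigma\geq0$.\\
{\bf i)} $\|fg\|_{\sigma,k}\leq C(\|f\|_{\sigma,k}\|g\|_{\sigma,k_0}+\|f\|_{\sigma,k_0}\|g\|_{\sigma,k})$.\\
{\bf ii)} Let $\mathcal{N}(z)=\sum_{|\gamma|\geq2}a_\gamma z^\gamma$ be a series in finitely many variables with
$\|a_\gamma\|_{\sigma,k}\leq M^{|\gamma|+1}$. If $z,\tilde z\in H^{\sigma,k}$ satisfy $\|z\|_{\sigma,k_0},\|\tilde z\|_{\sigma,k_0}\leq c$, then
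the series converge in $H^{\sigma,k}$ and
$$ \|\mathcal{N}(z)-\mathcal{N}(\tilde z)\|_{\sigma,k}\leq C(\|z\|_{\sigma,k_0}+\|\tilde z\|_{\sigma,k_0})\|z-\tilde z\|_{\sigma,k}
+C(\|z\|_{\sigma,k}+\|\tilde z\|_{\sigma,k})\|z-\tilde z\|_{\sigma,k_0}. $$
\end{lemma}
\begin{proof} Since $\langle\xi\rangle\leq\langle\xi-\eta\rangle+\langle\eta\rangle$, we have
$$ e^{\sigma\langle\xi\rangle}\langle\xi\rangle^k\leq Ce^{\sigma\langle\xi-\eta\rangle}e^{\sigma\langle\eta\rangle}
(\langle\xi-\eta\rangle^k+\langle\eta\rangle^k). $$
Young's inequality and the square integrability of $\langle\xi\rangle^{-k_0}$ give i). By iteration, a product of $m$ factors has norm at most
$C^m\sum_i\|f_i\|_{\sigma,k}\prod_{j\neq i}\|f_j\|_{\sigma,k_0}$. Now $z^\gamma-\tilde z^\gamma$ is a sum of $|\gamma|$ products, each of
which contains one component of $z-\tilde z$. For $c$ small the resulting bounds can be summed over $\gamma$, and ii) follows.
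\end{proof}

We say that a family of operators has \emph{order} $m$ if, for every real $k$, it is uniformly bounded from $H^{k+m}$ to $H^k$.

\begin{lemma} Let $\sigma_*,M>0$ and $s\in\mathbb{R}$. If $\|a\|_{\sigma_*,0}\leq M$ and $0<\sigma\leq\sigma_*/2$, then
$$ \Lambda^se^{\sigma\Lambda}\,a\,e^{-\sigma\Lambda}\Lambda^{-s}=a+T_{-1}+\sigma T_0, $$
where $T_m$ has order $m$, uniformly in $a$ and $\sigma$. Both $T_m$ vanish if $a$ is constant.
\end{lemma}
\begin{proof} Constants commute with $\Lambda$, so we may suppose $a\in H^{\sigma_*,0}$. Up to a normalizing factor, the kernel of the operator on the
Fourier side is $\hat a(\xi-\eta)q_1q_2$, with $q_1=\langle\xi\rangle^s/\langle\eta\rangle^s$ and
$q_2=e^{\sigma(\langle\xi\rangle-\langle\eta\rangle)}$. We write $q_1q_2=1+(q_1-1)+q_1(q_2-1)$ and use
$$ |q_1-1|\leq C\langle\xi-\eta\rangle^{|s|+2}\langle\eta\rangle^{-1},\qquad|q_2-1|\leq\sigma|\xi-\eta|e^{\sigma_*|\xi-\eta|/2}. $$
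The function $\langle\zeta\rangle^me^{\sigma_*|\zeta|/2}\hat a(\zeta)$ is integrable for every $m$. The inequalities of Peetre and Young conclude the proof.
\end{proof}

We turn to formal series. Fix $s>d/2$. By Lemma 1, a suitable multiple $\|\cdot\|$ of $\|\cdot\|_s$ is submultiplicative on the algebra
$\mathbb{C}+H^s$.

\begin{defin} Let $f=\sum f_{\alpha,n}y^\alpha\epsilon^n$ be a formal series in $y=(y_1,\ldots,y_d)$ and $\epsilon$ with coefficients in
$\mathbb{C}+H^s$. Its majorant is the formal series in one variable
$$ [f](\rho)=\sum_{\alpha,n}\|f_{\alpha,n}\|\,\frac{|\alpha|!\,n!}{(|\alpha|+2n)!}\,\rho^{|\alpha|+2n}. $$
For a vector valued series we add the majorants of the components.
\end{defin}

The symbol $\ll$ denotes inequality coefficient by coefficient, and a prime denotes $\partial_\rho$.

\begin{lemma} We have
$$ [fg]\ll[f][g],\qquad[\partial_{y_j}f]\ll[f]',\qquad[\epsilon f]\ll\rho\int_0^\rho[f]. $$
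\end{lemma}
\begin{proof} Put $k=|\alpha|$ and $\ell=k+2n$. The inverse of the weight is $m(k,n)=\binom{k+2n}{k}\binom{2n}{n}n!$. By Vandermonde's
identity, $m(k_1+k_2,n_1+n_2)\geq m(k_1,n_1)m(k_2,n_2)$, which gives the first relation. The operator $\partial_{y_j}$ multiplies the
contribution of $f_{\alpha,n}$ by $\alpha_j\ell/(k\rho)$ if $\alpha_j\geq1$ and cancels it otherwise. This gives the second one. The factor $\epsilon$
multiplies it by $(n+1)\rho^2/((\ell+1)(\ell+2))$, and $n+1\leq\ell+2$ gives the third one.
\end{proof}

We shall often use the following consequence of Cauchy's estimates. If $h$ is a convergent series in one variable which vanishes to order
$m\geq0$ at $0$, then $h(V)\ll CV^m/(1-CV)$ for all series $V\gg0$ with $V(0)=0$, where $C$ depends only on $h$.

\section{Formal solutions of a viscous initial value problem}

We split the unknown as $u=(u^h,u^p)\in\mathbb{R}^{r_h}\times\mathbb{R}^{r_p}$, where $r_h\geq0$ and $r_p\geq1$. Only $u^p$ is diffused. We put
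$J_1u=(u,\nabla u)$, $J_2u=(u,\nabla u,\nabla^2u^p)$, and we study
\begin{equation}
\partial_tu=\Pi\big(F(J_1u)+\epsilon G(J_2u)\big),\qquad u(0)=\phi,\qquad\mbox{where }G=(0,G^p). \label{CP}
\end{equation}

\noindent{\bf (H1)} The datum $\phi\in H^\infty$ is real and $\Pi\phi=\phi$. For $\epsilon=0$, the problem has a real solution
$u_0\in C([0,T];H^\infty)$. The functions $F$ and $G$ are real analytic near the closures of the ranges of $J_1u_0$ and $J_2u_0$. If
$\Omega=\mathbb{R}^d$, they vanish at $0$.\medskip

We denote the linearization of $F(J_1u)$ at $u_0$, and the second order part of the linearization of $G(J_2u)$ at $u_0$, by
$$ Lw=A_0w+\sum_{j=1}^dA_j\partial_jw,\qquad Bw=\Big(0,\sum_{j,k=1}^dB_{jk}\partial_j\partial_kw^p\Big),\qquad B_{jk}=B_{kj}. $$

\noindent{\bf (H2)} There is a real symmetric matrix $S(t,x)=\mathrm{diag}(S^h,S^p)$, uniformly positive definite, smooth and bounded with all
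its derivatives, such that $SA_j$ and $S^pB_{jk}$ are symmetric for $1\leq j,k\leq d$ and
$$ \sum_{j,k}S^pB_{jk}\xi_j\xi_k\geq c|\xi|^2I\qquad\mbox{on }[0,T]\times\Omega,\mbox{ for all }\xi\in\mathbb{R}^d. $$

\noindent{\bf (H3)} Either $\Pi=I$, or $S=I$ and $\Pi$ is a block diagonal Fourier multiplier which is an orthogonal projector of $L^2$ and
preserves real functions.\medskip

Assumption (H2) corresponds to the normal form of S. Kawashima and Y. Shizuta \cite{kash}, and it is only required along $u_0$. Analytic
coefficients depending on $x$ can be included by appending them to $u^h$, with zero time derivative.

We expand
$$ F(J_1u_0+z)=\sum_\gamma F_\gamma(t,x)z^\gamma,\qquad G(J_2u_0+z)=\sum_\gamma G_\gamma(t,x)z^\gamma. $$
The constant terms $F_0,G_0$ belong to $H^\infty$. The closures in (H1) are compact, so Cauchy's estimates and the chain rule give, for each $s$, a
constant $M$ with
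\begin{equation}
\|F_\gamma(t)\|_s+\|G_\gamma(t)\|_s\leq M^{|\gamma|+1},\qquad0\leq t\leq T. \label{taylor}
\end{equation}
By Friedrichs' theory of symmetrizable systems (see \cite{tay}), the problem $\partial_tw=\Pi(Lw+f)$, with $f\in C([0,T];H^\infty)$ and
$w(0)=\Pi w(0)\in H^\infty$, has a unique solution $w=\Pi w$ in $C([0,T];H^\infty)$, and
\begin{equation}
\|w(t)\|_s\leq C\|w(0)\|_s+C\int_0^t\|f\|_s\,dt_1. \label{energy}
\end{equation}
The projector plays no role in this estimate, since it commutes with $\Lambda$ and disappears from scalar products with $\Lambda^sw$.

\begin{prop} The problem (\ref{CP}) has a unique formal solution $\hat u=\sum_{n\geq0}u_n\epsilon^n$ with first term $u_0$ and coefficients in
$C^\infty([0,T];H^\infty)$.
\end{prop}
\begin{proof} For $n\geq1$, the coefficient of $\epsilon^n$ in (\ref{CP}) reads $\partial_tu_n=\Pi(Lu_n+f_n)$, $u_n(0)=0$, where $f_n$ depends only on
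$u_0,\ldots,u_{n-1}$. We solve these problems one after the other. Smoothness in $t$ follows from the equations.
\end{proof}

In the next proposition we bound the coefficients on the whole interval $[0,T]$.

\begin{prop} Let $\phi$ be analytic. There exist $\sigma_*,K_0>0$ and, for each $s$, constants $C_0,M_0$ such that
\begin{equation}
\|u_n(t)\|_{\sigma_*,s}\leq C_0K_0^nn!,\qquad\|F_\gamma(t)\|_{\sigma_*,s}+\|G_\gamma(t)\|_{\sigma_*,s}\leq M_0^{|\gamma|+1} \label{gevrey}
\end{equation}
for all $n$, all $\gamma$ and all $t\in[0,T]$. These functions are continuous in $t$ for the same norms.
\end{prop}
\begin{proof} It is enough to prove the bounds for one $s>d/2$. Halving $\sigma_*$ then gives all values of $s$, and continuity follows by interpolation. Let
$$ U=\sum_{\alpha,n}\frac{\partial^\alpha u_n(t,x)}{\alpha!}y^\alpha\epsilon^n $$
be the Taylor series in $y$ of $\hat u(t,x+y)$, and let $Z_i=J_i(U-u_0)$ for $i=1,2$. The equation is invariant under translations, so $U$ solves it formally. Hence
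\begin{equation}
\partial_t(U-u_0)=\Pi\big(L(U-u_0)+\mathcal{R}\big),\qquad\mathcal{R}=\sum_{|\gamma|\geq2}F_\gamma Z_1^\gamma+\epsilon\sum_\gamma G_\gamma Z_2^\gamma. \label{eqU}
\end{equation}
We introduce three series in $\rho$, whose coefficients are continuous in $t$:
$$ W=[U],\qquad P=\rho+W'-W'|_{\rho=0},\qquad V=\rho+W''-W''|_{\rho=0}. $$
The coefficients of $\rho$ and $\rho^2$ in $W$ involve only $\nabla u_0$, $\nabla^2u_0$ and $u_1$. They are bounded on $[0,T]$, by (H1) and
(\ref{energy}). Therefore
\begin{equation}
P'\ll C(1+V),\qquad P\ll\rho P'\ll C\rho(1+V)\ll CV(1+V),\qquad P''\ll V', \label{PV}
\end{equation}
and $[U-u_0]\ll\rho W'\ll C\rho(1+P)\ll CP(1+P)$. Since $\partial_{x_j}U=\partial_{y_j}U$, the components of $Z_i$ are $y-$derivatives of $U$ of order at most $i$,
with their constant terms removed. Lemma 3 and (\ref{PV}) give
$$ [Z_1]\ll CP(1+P),\qquad[Z_2]\ll\frac{CV}{1-CV}. $$
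With (\ref{taylor}) and Lemma 3, we deduce
$$ [\mathcal{R}]\ll\frac{CP^2}{1-CP}+\rho\int_0^\rho\frac{C}{1-CV}. $$
We differentiate twice and use (\ref{PV}), in particular $PP''\ll C(1+V)\rho V'$. This yields
$$ [\mathcal{R}]''\ll\frac{C\big((P')^2+PP''\big)}{1-CP}+\frac{C(1+\rho V')}{1-CV}\ll\frac{C(1+\rho V')}{1-CV}. $$
We remove the constant terms on both sides. Since $V\ll\rho V'$, we obtain
\begin{equation}
[\mathcal{R}]''-[\mathcal{R}]''|_{\rho=0}\ll\frac{C\rho V'}{1-CV}. \label{Rbound}
\end{equation}

Now we apply (\ref{energy}) to each coefficient of (\ref{eqU}). The operator $L$ is the same for all of them, and so is the constant. In view of
(\ref{Rbound}), there exists $C_1\geq1$ such that
$$ V(t,\rho)\ll\mathcal{V}(t,\rho):=C_1V(0,\rho)+\int_0^t\frac{C_1\rho V'}{1-C_1V}\,dt_1. $$
Let $\mathcal{V}_N$ be the truncation of $\mathcal{V}$ at degree $N$ in $\rho$. The coefficient of $\rho^\ell$ in the integrand is a polynomial with
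nonnegative coefficients in the coefficients of $V$ of degree at most $\ell$. Consequently
\begin{equation}
\partial_t\mathcal{V}_N\ll\frac{C_1\rho\,\mathcal{V}_N'}{1-C_1\mathcal{V}_N}. \label{hopf}
\end{equation}
The series $\mathcal{V}(0,\rho)$ converges, because $\phi$ is analytic and $u_n(0)=0$ for $n\geq1$. It has no constant term, so we can choose $\rho_0>0$ with
$C_1\mathcal{V}(0,\rho_0)<1/2$. By (\ref{hopf}), the function $t\mapsto C_1\mathcal{V}_N(t,\rho_0e^{-2C_1t})$ is nonincreasing as long as it does not exceed $1/2$.
Hence it stays below $1/2$ on $[0,T]$. Letting $N\to\infty$, we get
$$ V(t,\rho_1)\leq1/2\quad\mbox{and}\quad W(t,\rho_1)\leq C,\qquad\mbox{where }\rho_1=\rho_0e^{-2C_1T}. $$
It follows that
$$ \frac{\|\partial^\alpha u_n\|_s}{\alpha!}\leq C\,\frac{(|\alpha|+2n)!}{|\alpha|!\,n!}\,\rho_1^{-|\alpha|-2n}
\leq C\Big(\frac2{\rho_1}\Big)^{|\alpha|}\Big(\frac{16}{\rho_1^2}\Big)^nn!. $$
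By (\ref{norms}), the first bound in (\ref{gevrey}) holds for $\sigma_*\leq\rho_1/4$.

For the second bound, let $Z=Z_2|_{\epsilon=0}$. The Taylor series in $y$ of $G_\gamma(t,x+y)$ is
$\sum_\beta\binom{\gamma+\beta}{\beta}G_{\gamma+\beta}Z^\beta$. By (\ref{taylor}), its majorant is dominated by $C(2M)^{|\gamma|}/(1-2M[Z])$. Since
$V(t,\rho)\leq\rho/\rho_1$ for $\rho\leq\rho_1$, we have $2M[Z](\sigma_*)\leq1/2$ on $[0,T]$ when $\sigma_*$ is small. We conclude again by (\ref{norms}).
The same argument applies to $F_\gamma$.
\end{proof}

\section{A linear initial value problem with complex viscosity}

In Sections 4 to 6, the datum $\phi$ is analytic and $s>d/2+2$ is fixed. We take $R\geq4$ so large that $2R^{-1/2}\leq\sigma_*/2$. For
$\epsilon\in D_R$ we write $\nu=\re\epsilon$. By the definition of $D_R$,
\begin{equation}
|\epsilon|<1/R,\qquad|\epsilon|^2<\nu/R. \label{disc}
\end{equation}

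\begin{defin} A number $\delta$ is admissible for $\epsilon\in D_R$ if
\begin{equation}
R^{1/2}|\epsilon|<\delta<2R^{1/2}|\epsilon|. \label{adm}
\end{equation}
When the matrices $B_{jk}$ do not depend on $x$, the value $\delta=R^{-1/2}$ is also called admissible. Given such a $\delta$ and $\lambda>0$, we put
$\sigma=\sigma(t)=\delta e^{-\lambda t}$. We denote by $X$ the Banach space of functions $w=\Pi w$ such that $e^{\sigma\Lambda}w\in C([0,T];H^s)$ and
$$ \|w\|_X^2=\sup_{0\leq t\leq T}\|w\|_{\sigma,s}^2+\int_0^T\big(\delta\|w\|_{\sigma,s+1/2}^2+\nu\|w^p\|_{\sigma,s+1}^2\big)dt $$
is finite.
\end{defin}

For fixed $\delta$, the set of those $\epsilon$ for which $\delta$ is admissible is open. On that set $X$ is a fixed space, with locally equivalent norms. From (\ref{disc}) we get
\begin{equation}
\delta\leq2R^{-1/2},\qquad|\epsilon|\leq R^{-1/2}\delta,\qquad\mbox{and, under (\ref{adm}),}\quad|\epsilon|\delta\leq2R^{-1/2}\nu. \label{small}
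\end{equation}

We use a theorem of J.-L. Lions (\cite{lima}, Chapter 3). Let $E_1\subset E_0\subset E_1^*$ be separable Hilbert spaces with dense continuous
inclusions. Let $\mathcal{P}(t):E_1\to E_1^*$ be a bounded measurable family of operators such that
$\re\langle\mathcal{P}z,z\rangle\leq-c\|z\|_{E_1}^2+C\|z\|_{E_0}^2$. Then $\partial_t-\mathcal{P}$ is an isomorphism from
$$ \{z\in L^2(0,T;E_1):\partial_tz\in L^2(0,T;E_1^*),\ z(0)=0\}\subset C([0,T];E_0) $$
onto $L^2(0,T;E_1^*)$.

\begin{prop} There exist $\lambda,C_2,R_0>0$ with the following property. Let $R\geq R_0$, let $\epsilon\in D_R$ and let $\delta$ be admissible. If
$f_2^h=0$ and the right hand side of (\ref{lin_est}) is finite, then the problem
\begin{equation}
\partial_tw=\Pi(Lw+\epsilon Bw+f_0+f_1+f_2),\qquad w(0)=0, \label{lin}
\end{equation}
has a unique solution in $X$, and
\begin{equation}
\|w\|_X^2\leq C_2\int_0^T\big(\|f_0\|_{\sigma,s}^2+\delta^{-1}\|f_1\|_{\sigma,s-1/2}^2+\nu^{-1}\|f_2\|_{\sigma,s-1}^2\big)dt. \label{lin_est}
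\end{equation}
For fixed $\delta$, the solution operator depends holomorphically on $\epsilon$.
\end{prop}
\begin{proof} We set $z=\Lambda^se^{\sigma\Lambda}w$ and $g_i=\Lambda^se^{\sigma\Lambda}f_i$. By Proposition 2, Lemma 2 applies to the coefficients of $L$ and $B$.
Thus (\ref{lin}) becomes $\partial_tz=\Pi(\mathcal{P}z+g_0+g_1+g_2)$, with
$$ \mathcal{P}=-\lambda\sigma\Lambda+\sum_{j=1}^dA_j\partial_j+\epsilon B+T_0+\sigma T_1+\epsilon\tilde T_1+\epsilon\sigma T_2. $$
The subscripts of the operators $T$ give their orders, and their bounds do not depend on $t,\lambda,\delta,\epsilon,R$. The operator $T_2$ maps the $p-$components
to the $p-$components and ignores the others. It vanishes when the $B_{jk}$ do not depend on $x$, so we may assume (\ref{adm}) whenever it is present.

We estimate $\re\langle\mathcal{P}z,Sz\rangle$, where the bracket is the scalar product of $L^2$. The commutator $[\Lambda^{1/2},S]$ has order $-1/2$, and the matrices
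$SA_j$ are real symmetric. Hence
$$ \re\langle\Lambda z,Sz\rangle\geq c\|z\|_{1/2}^2-C\|z\|_0^2,\qquad|\re\langle A_j\partial_jz,Sz\rangle|\leq C\|z\|_0^2. $$
An integration by parts gives
$$ |\langle Bz,Sz\rangle+q(z)|\leq C\|z\|_{1/2}^2,\qquad q(z)=\sum_{j,k}\langle S^pB_{jk}\partial_kz^p,\partial_jz^p\rangle. $$
By the symmetry in (H2), the number $q(z)$ is real. Therefore $\re(\epsilon q(z))=\nu q(z)$, and the imaginary part of $\epsilon$ does not contribute at top order.
G\aa rding's inequality gives $q(z)\geq c\|z^p\|_1^2-C\|z\|_0^2$. Adding the terms in $T_0,T_1,\tilde T_1,T_2$, we find
$$ \re\langle\mathcal{P}z,Sz\rangle\leq-(c\lambda\sigma-C\sigma-C|\epsilon|)\|z\|_{1/2}^2-(c\nu-C|\epsilon|\delta)\|z^p\|_1^2+C(1+\lambda)\|z\|_0^2, $$
where the term $C|\epsilon|\delta$ comes from $T_2$ only.

We first fix $\lambda$ such that $c\lambda\geq C+2$. Then, using (\ref{small}) and $\sigma\geq e^{-\lambda T}\delta$, we choose $R_0$ such that $C|\epsilon|\leq\sigma$ and, if $T_2\neq0$,
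$C|\epsilon|\delta\leq c\nu/2$, for all $R\geq R_0$. With new constants, independent of $R,\epsilon,\delta$, we obtain
\begin{equation}
\re\langle\mathcal{P}z,Sz\rangle\leq-c\delta\|z\|_{1/2}^2-c\nu\|z^p\|_1^2+C\|z\|_0^2. \label{coercive}
\end{equation}

By (H3), we have $\langle\Pi g,Sz\rangle=\langle g,Sz\rangle$ whenever $z=\Pi z$. So Lions' theorem applies to the equation satisfied by $S^{1/2}z$, with $E_0=\Pi L^2$ and
$E_1=\{z\in E_0\cap H^{1/2}:z^p\in H^1\}$. This proves existence and uniqueness. For fixed $\delta$ the isomorphism depends affinely on $\epsilon$, so its inverse is holomorphic.
Finally,
\begin{multline*}
\frac{d}{dt}\langle Sz,z\rangle+2c\delta\|z\|_{1/2}^2+2c\nu\|z^p\|_1^2\\
\leq C\big(\|z\|_0^2+\|g_0\|_0\|z\|_0+\|g_1\|_{-1/2}\|z\|_{1/2}+\|g_2\|_{-1}\|z^p\|_1\big),
\end{multline*}
and (\ref{lin_est}) follows from the inequalities of Young and Gronwall.
\end{proof}

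\section{Analytic solutions of the nonlinear problem with complex viscosity}

From now on, $\lambda$ is given by Proposition 3. We look for a solution of (\ref{CP}) of the form $u=u_0+w$. The equation for $w$ is (\ref{lin}) with
\begin{equation}
f_0=\epsilon G_0,\qquad f_1=\mathcal{N}_1(w),\qquad f_2=\epsilon\,\mathcal{N}_2(w), \label{sources}
\end{equation}
where
$$ \mathcal{N}_1(w)=\sum_{|\gamma|\geq2}F_\gamma(J_1w)^\gamma,\qquad\mathcal{N}_2(w)=\sum_{|\gamma|\geq1}G_\gamma(J_2w)^\gamma-Bw. $$
The $h-$components of $\mathcal{N}_2$ vanish, and its linear part is of first order. We denote by $\mathcal{H}_\epsilon(w)$ the solution of the linear problem (\ref{lin}) with the
sources (\ref{sources}).

\begin{lemma} There is $\varpi_0>0$ with the following property. Let $\varpi\geq\varpi_0$ and let $R$ be large enough in terms of $\varpi$. Then, for all
$\epsilon\in D_R$ and all admissible $\delta$, the map $\mathcal{H}_\epsilon$ sends the ball $\|w\|_X\leq\varpi|\epsilon|$ into itself, and on this ball
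$$ \|\mathcal{H}_\epsilon(w)-\mathcal{H}_\epsilon(\tilde w)\|_X\leq\frac12\|w-\tilde w\|_X. $$
\end{lemma}
\begin{proof} Let $w,\tilde w$ lie in the ball and put $v=w-\tilde w$. We abbreviate $|\cdot|_k=\|\cdot\|_{\sigma(t),k}$. We have
$$ |J_2w|_{s-2}\leq C|w|_s\leq C\varpi/R,\qquad|J_1w|_{s-1/2}\leq C|w|_{s+1/2},\qquad|J_2w|_{s-1}\leq C(|w|_s+|w^p|_{s+1}). $$
For $R$ large, (\ref{gevrey}) allows us to apply Lemma 1 with $k_0=s-2$, and with $k=s-1/2$ or $k=s-1$. We get
\begin{align*}
|\mathcal{N}_1(w)-\mathcal{N}_1(\tilde w)|_{s-1/2}&\leq C\varpi|\epsilon|\,|v|_{s+1/2}+C(|w|_{s+1/2}+|\tilde w|_{s+1/2})|v|_s,\\
|\mathcal{N}_2(w)-\mathcal{N}_2(\tilde w)|_{s-1}&\leq C|v|_s+C\varpi|\epsilon|\,|v^p|_{s+1}+C(|w^p|_{s+1}+|\tilde w^p|_{s+1})|v|_s.
\end{align*}
The norms in $L^2(0,T)$ of the right hand sides are at most $C\varpi|\epsilon|\delta^{-1/2}\|v\|_X$ and $C(1+\varpi|\epsilon|\nu^{-1/2})\|v\|_X$, respectively. From
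(\ref{lin_est}), (\ref{disc}) and (\ref{small}), we deduce
\begin{align*}
\|\mathcal{H}_\epsilon(w)-\mathcal{H}_\epsilon(\tilde w)\|_X&\leq C\Big(\frac{\varpi|\epsilon|}{\delta}+\frac{|\epsilon|}{\nu^{1/2}}+\frac{\varpi|\epsilon|^2}{\nu}\Big)\|v\|_X\\
&\leq C\Big(\frac{\varpi+1}{R^{1/2}}+\frac\varpi R\Big)\|v\|_X.
\end{align*}
The last factor in front of $\|v\|_X$ is at most $1/2$ for $R$ large. Besides, (\ref{lin_est}) gives $\|\mathcal{H}_\epsilon(0)\|_X\leq C_3|\epsilon|$, with $C_3$ independent of $R$ and $\varpi$.
We take $\varpi_0=2C_3$.
\end{proof}

We can now state the first main result.

\begin{theo} Assume (H1)--(H3), let $\phi$ be analytic and let $s>d/2+2$. There exists $R>0$ such that, for every $\epsilon\in D_R$, the problem (\ref{CP}) has a classical solution
$u(\cdot,\epsilon)$ on $[0,T]$, which is real for real $\epsilon$. The map $\epsilon\mapsto u(\cdot,\epsilon)$ is holomorphic from $D_R$ to $C([0,T];\mathbb{F})$, where
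$\mathbb{F}=H^s$, and
$$ \sup_{0\leq t\leq T}\|u(t,\epsilon)-u_0(t)\|_{\mathbb{F}}\leq C|\epsilon|. $$
If the matrices $B_{jk}$ do not depend on $x$, the same holds with $\mathbb{F}=H^{\sigma_0,s}$ for some $\sigma_0>0$.
\end{theo}
\begin{proof} By Lemma 4, the iterates $\mathcal{H}_\epsilon^m(0)$ converge geometrically in $X$ to a fixed point $w$ with $\|w\|_X\leq\varpi|\epsilon|$. Then $u=u_0+w$ solves (\ref{CP}),
and it is a classical solution because $s>d/2+2$.

The space $X$ decreases when $\delta$ increases. So, by the uniqueness in Proposition 3, the iterates do not depend on the choice of $\delta$. For the same reason they are real when
$\epsilon$ is real. Near a given point of $D_R$ we can keep $\delta$ fixed. There the iterates are holomorphic in $\epsilon$, by Proposition 3 and because $\mathcal{N}_1,\mathcal{N}_2$ are
normally convergent series of continuous polynomial maps. Their limit is therefore holomorphic.

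When the $B_{jk}$ do not depend on $x$, we use $\delta=R^{-1/2}$ on the whole of $D_R$ and take $\sigma_0=\delta e^{-\lambda T}$.
\end{proof}

\section{Borel summability of the formal solution in the complex parameter}

\subsection{Borel summable series and Nevanlinna's theorem}

\begin{defin} A series $\sum_{n\geq0}a_n\epsilon^n$ with coefficients in a Banach space $\mathbb{F}$ is Borel summable if $\omega(\tau)=\sum_{n\geq0}a_n\tau^n/n!$ converges near $0$ and
extends holomorphically, with at most exponential growth, to a half strip $\{\tau:\mathrm{dist}(\tau,\mathbb{R}_+)<b\}$. Its Borel sum is
\begin{equation}
\frac1\epsilon\int_0^{+\infty}\omega(\tau)e^{-\tau/\epsilon}d\tau. \label{laplace}
\end{equation}
\end{defin}

For $R$ large, the Borel sum is bounded and holomorphic on $D_R$ and tends to $a_0$ as $\epsilon\to0$ in $D_R$. The following criterion is due to F. Nevanlinna \cite{ne}, see also
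A. Sokal \cite{so}. Its proof uses only contour integrals and is the same for Banach valued functions.\medskip

\noindent{\bf Theorem (N)} {\it Let $f:D_R\to\mathbb{F}$ be holomorphic. Assume that
$$ \Big\|f(\epsilon)-\sum_{n<N}a_n\epsilon^n\Big\|_{\mathbb{F}}\leq CK^NN!\,|\epsilon|^N $$
for all $N\geq0$ and all $\epsilon\in D_R$. Then $\sum a_n\epsilon^n$ is Borel summable, with any $b<1/K$, and $f$ is given by (\ref{laplace}) on $D_R$. In particular, $f$ is determined
by the $a_n$.}

\subsection{The actual solution as a Borel sum}

This is our second main result.

\begin{theo} Under the assumptions of Theorem 1, and with $\mathbb{F}$ as described there, there exist $R,C,K>0$ with the following properties. The solution $u(t,\epsilon)$ extends to a
solution of (\ref{CP}) on the set $\{0<t\leq T,\ \epsilon t\in D_R\}$, holomorphic in $\epsilon$. On this set, for all $N\geq0$,
\begin{equation}
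\Big\|u(t,\epsilon)-\sum_{n<N}u_n(t)\epsilon^n\Big\|_{\mathbb{F}}\leq CK^NN!\,|\epsilon t|^N. \label{main}
\end{equation}
For every $t\in(0,T]$, the series $\hat u(t)\in\mathbb{F}[[\epsilon]]$ is Borel summable and its sum is $u(t,\epsilon)$.
\end{theo}
\begin{proof} In a first part, we prove that, for $R$ large, $\epsilon\in D_R$ and $N\geq0$,
\begin{equation}
\sup_{0\leq t\leq T}\Big\|u(t,\epsilon)-\sum_{n<N}u_n(t)\epsilon^n\Big\|_{\mathbb{F}}\leq CK^NN!\,|\epsilon|^N. \label{main0}
\end{equation}
The case $N=0$ follows from Theorem 1. For $N\geq1$, let $w_N=\sum_{1\leq n<N}u_n\epsilon^n$. Let $C_0$ be the constant in (\ref{gevrey}) for the index $s+2$, and let
$0<\kappa\leq1/(2K_0)$. Since $n!\leq N^{n-1}$ for $1\leq n<N$, we have
\begin{equation}
\|w_N\|_{\sigma_*,s+2}\leq C_0K_0|\epsilon|\sum_{n\geq1}(K_0N|\epsilon|)^{n-1}\leq2C_0K_0|\epsilon| \label{wN}
\end{equation}
for all complex $\epsilon$ with $|\epsilon|\leq\kappa/N$. We fix $\kappa$ so small that Lemma 1 applies to $J_2w_N$, with $k=k_0=s$ and $\sigma=\sigma_*$. Then
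$$ \mathcal{E}_N(\epsilon)=\Pi\big(F(J_1(u_0+w_N))+\epsilon G(J_2(u_0+w_N))\big) $$
is holomorphic on the full disc $|\epsilon|<\kappa/N$, with values in $C([0,T];H^{\sigma_*,s})$, and it is bounded there independently of $N$. Because $\hat u$ is a formal solution,
the Taylor polynomial of degree $N-1$ of $\mathcal{E}_N$ equals $\partial_t(u_0+w_N)$. By Cauchy's estimates, the residual $e_N=\mathcal{E}_N-\partial_t(u_0+w_N)=\Pi e_N$ satisfies
$$ \sup_t\|e_N\|_{\sigma_*,s}\leq C(N|\epsilon|/\kappa)^N\qquad\mbox{for }|\epsilon|\leq\kappa/(2N). $$

We take $\varpi\geq2C_0K_0(1+2T)^{1/2}$ in Lemma 4. This does not change the fixed point $w=u-u_0$. Let $\epsilon\in D_R$, and suppose first that $|\epsilon|\leq\kappa/(2N)$. By
(\ref{wN}), $w_N$ lies in the ball of Lemma 4. The difference $\mathcal{H}_\epsilon(w_N)-w_N$ solves (\ref{lin}) with $f_0=e_N$ and $f_1=f_2=0$. Therefore
$$ \|w-w_N\|_X\leq2\|\mathcal{H}_\epsilon(w_N)-w_N\|_X\leq C(N|\epsilon|/\kappa)^N. $$
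Suppose next that $a=2N|\epsilon|/\kappa>1$. Then $K_0N|\epsilon|\leq a/4$, and directly
$$ \|w-w_N\|_{\mathbb{F}}\leq\varpi|\epsilon|+C_0\sum_{1\leq n<N}(a/4)^n\leq Ca^N. $$
As $N^N\leq e^NN!$, the estimate (\ref{main0}) holds in both cases with $K=2e/\kappa$.\medskip

In a second part, we rescale the time. For $0<\theta\leq1$, consider the problem (\ref{CP}) on $[0,T]$ with $F$ replaced by $\theta F$. Its inviscid solution is $u_0(\theta t)$,
its symmetrizer is $S(\theta t)$, and its formal solution has coefficients $\theta^{-n}u_n(\theta t)$. All the constants obtained so far depend on the problem only through
$T$, $s$, $\phi$, the Sobolev norms of $u_0$, the constants in (\ref{taylor}) and the bounds in (H2). These quantities are uniform in $\theta$. Hence Theorem 1 and (\ref{main0})
give solutions $\tilde u^\theta$ of the rescaled problems, with $R,C,K$ and $\mathbb{F}$ independent of $\theta$.

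The function $u^\theta(t,\epsilon)=\tilde u^\theta(t/\theta,\theta\epsilon)$ solves (\ref{CP}) on $[0,\theta T]\times D_{\theta R}$, where it satisfies
$$ \Big\|u^\theta(t,\epsilon)-\sum_{n<N}u_n(t)\epsilon^n\Big\|_{\mathbb{F}}\leq CK^NN!\,|\theta\epsilon|^N. $$
By Theorem (N), $u^\theta(t,\cdot)$ is the Borel sum of $\hat u(t)$. In particular, the functions $u^\theta$ agree on their common domains. Choosing $\theta=t/T$, we obtain (\ref{main})
with $R/T$ and $K/T$ in place of $R$ and $K$.
\end{proof}

\subsection{Application to the Navier-Stokes equations}

The Navier-Stokes-Fourier system for the density $\varrho$, the velocity $v$ and the temperature $\vartheta$ is
\begin{equation}
\begin{aligned}
\partial_t\varrho+v\cdot\nabla\varrho+\varrho\,\mathrm{div}\,v&=0,\\
\varrho(\partial_tv+v\cdot\nabla v)+\nabla p&=\epsilon\,\mathrm{div}\,\Sigma,\\
\varrho c_v(\partial_t\vartheta+v\cdot\nabla\vartheta)+\vartheta p_\vartheta\,\mathrm{div}\,v&=\epsilon\big(\mathrm{div}(\chi\nabla\vartheta)+\Sigma:\nabla v\big),
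\end{aligned} \label{NSF}
\end{equation}
with $\Sigma=\mu_1(\nabla v+\nabla v^{\top})+\mu_2(\mathrm{div}\,v)I$. Here $p,c_v,\mu_1,\mu_2,\chi$ are analytic functions of $\varrho,\vartheta>0$, and
$p_\varrho$, $c_v$, $\mu_1$, $2\mu_1+\mu_2$, $\chi$ are positive. On $\mathbb{R}^d$, the unknown $u$ is the deviation from a constant state.

\begin{corol} Consider (\ref{NS}) or (\ref{NSF}) on $\mathbb{T}^d$ or $\mathbb{R}^d$, with an analytic datum. Assume that the corresponding Euler equations have a solution in
$C([0,T];H^\infty)$, with $\varrho$ and $\vartheta$ bounded away from $0$ in the compressible case. Then, for small $\epsilon>0$, the Navier-Stokes solution exists on $[0,T]$,
satisfies (\ref{main}), and is the Borel sum of its formal expansion in $\epsilon$. For (\ref{NS}), this holds in a space of bounded holomorphic functions on a fixed strip
$|\mathrm{Im}\,x|<\sigma_0$.
\end{corol}
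\begin{proof} For (\ref{NS}) we take $r_h=0$, $F=-(u\cdot\nabla)u$, $G=\Delta u$, $S=I$, and the Leray projector for $\Pi$. The matrices $A_1,\ldots,A_d$ are scalar and the
$B_{jk}$ are constant.

For (\ref{NSF}) we take $\Pi=I$. The $h-$component is the density, the $p-$components are $(v,\vartheta)$, and
$S=\mathrm{diag}(p_\varrho/\varrho,\ \varrho I,\ \varrho c_v/\vartheta)$, evaluated along the Euler flow. Then
$$ -\sum_jSA_j\xi_j=(v\cdot\xi)S+\begin{pmatrix}0&p_\varrho\xi^\top&0\\p_\varrho\xi&0&p_\vartheta\xi\\0&p_\vartheta\xi^\top&0\end{pmatrix} $$
is symmetric, and
$$ \sum_{j,k}S^pB_{jk}\xi_j\xi_k=\mathrm{diag}\big(\mu_1|\xi|^2I+(\mu_1+\mu_2)\xi\xi^\top,\ \chi|\xi|^2/\vartheta\big) $$
is symmetric and positive definite. So Theorem 2 applies in both cases. For real $\epsilon>0$, solutions of these systems in $C([0,T];H^s)$ are unique by the usual $L^2$
estimate (see \cite{ka}, \cite{se}). Hence the Borel sum is the Navier-Stokes solution.
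\end{proof}

Theorem 2 also covers analytic systems of conservation laws $\partial_tu+\sum_j\partial_jf_j(u)=\epsilon\Delta u$ which have an entropy with positive definite Hessian: one takes this Hessian for $S$.
It covers as well the Hamilton-Jacobi equations $\partial_tu+H(\nabla u)=\epsilon\Delta u$ with analytic $H$, for which $S=1$.

\section{Necessity of the assumptions}

\subsection{Analyticity of the initial data}

Our last main result is a converse to Theorem 2. It uses the factor $t^N$ in (\ref{main}).

\begin{theo} Assume (H1)--(H3) with $r_h=0$. Suppose that, for some $s>d/2$,
\begin{equation}
\|u_n(t)\|_{s+1}\leq CK^nn!\,t^n\qquad\mbox{for all }n\geq0,\ 0<t\leq T. \label{hyp3}
\end{equation}
Then $\phi$ is analytic. Consequently, a solution satisfying (\ref{main}) exists if and only if $\phi$ is analytic.
\end{theo}
\begin{proof} The estimate (\ref{main}) implies (\ref{hyp3}), as we see by dividing by $|\epsilon|^N$ and letting $\epsilon\to0$. So only the first assertion needs a proof.

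The problem $\partial_tu=\Pi(aF(J_1u)+\epsilon G(J_2u))$, $u(0)=\phi$, has a unique formal solution $\sum_mp_m(a,\epsilon)t^m$. By induction, $p_m$ is a homogeneous polynomial of degree
$m$ in $(a,\epsilon)$. For $a=1$, this series collects the Taylor expansions at $t=0$ of the $u_n$. Hence $t^{-n}u_n(t)$ tends to $v_n=p_n(0,1)$ as $t\to0$. Thus
$v=\sum v_n\tau^n$ solves $\partial_\tau v=\Pi G(J_2v)$ formally, with
\begin{equation}
v_0=\phi,\qquad\|v_n\|_{s+1}\leq CK^nn!. \label{vn}
\end{equation}

Let $0<\mu\leq1$, and let $U=\sum U_{\alpha,n}y^\alpha\tau^n$ with $U_{\alpha,n}=\mu^{|\alpha|}\partial^\alpha v_n/\alpha!$. It solves the same equation as $v$. If $\mathcal{M}$ denotes the
linearization of $G(J_2u)$ at $\phi$, then
$$ \Pi\mathcal{M}(U-\phi)=\partial_\tau U-v_1-\Pi\sum_{|\gamma|\geq2}G_\gamma(0,\cdot)\,\big(J_2(U-\phi)\big)^\gamma. $$
Since $r_h=0$, assumptions (H2), (H3) and G\aa rding's inequality give the elliptic estimate $\|f\|_{s+2}\leq C(\|\Pi\mathcal{M}f\|_s+\|f\|_s)$ for $f=\Pi f$. We apply it to each coefficient,
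and we use Definition 2 with $\tau$ in place of $\epsilon$. The series $Y=[\Lambda^2(U-\phi)]$ has no constant term and satisfies
\begin{equation}
Y\ll C_4\Big([\partial_\tau U-v_1]+[U-\phi]+\frac{Y^2}{1-C_4Y}\Big), \label{Y}
\end{equation}
where $C_4$ does not depend on $\mu$.

If $k=|\alpha|\geq1$, we choose $j$ with $\alpha_j\geq k/d$ and lower $\alpha_j$ by one. This gives an index $\beta$ of length $k-1$ such that, for every $m$,
$$ \|U_{\alpha,n}\|_m\leq\frac{\mu d}{k}\|U_{\beta,n}\|_{m+1}. $$
Each $\beta$ comes from at most $d$ indices $\alpha$. So the terms of $[U-\phi]$ with $k\geq1$ are dominated by $d^2\rho(\|\Lambda^2\phi\|+Y)$. For $k\geq2$ we use this inequality twice,
and get an index $\beta$ of length $k-2$ with
$$ (n+1)\|U_{\alpha,n+1}\|\frac{k!\,n!}{(k+2n)!}\leq\mu^2d^2\|\Lambda^2U_{\beta,n+1}\|\frac{(k-2)!\,(n+1)!}{(k+2n)!}. $$
As $|\beta|+2(n+1)=k+2n$, the terms of $[\partial_\tau U-v_1]$ with $k\geq2$ are dominated by $\mu^2d^4Y$. By (\ref{vn}), the remaining terms of the two majorants add up to a convergent series
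$H(\rho)$ with $H(0)=0$.

We fix $\mu$ with $C_4\mu^2d^4\leq1/2$. The coefficients of $Y$ are finite, so (\ref{Y}) gives
$$ Y\ll2C_4\Big(H(\rho)+d^2\rho(\|\Lambda^2\phi\|+Y)+\frac{Y^2}{1-C_4Y}\Big). $$
The coefficient of $\rho^\ell$ on the right involves only coefficients of $Y$ of degree less than $\ell$. By induction, $Y$ is dominated by the solution without constant term of the
corresponding equality. That solution converges, by the analytic implicit function theorem. Keeping only the terms with $n=0$ and using (\ref{norms}), we see that $\phi$ is analytic.
\end{proof}

\subsection{The disc, the time interval and the symmetry condition}

The first example shows that $\hat u$ may diverge, and that it need not be $1-$summable in the direction $0$ in the sense used in \cite{lama}.

\begin{prop} Let $d\geq2$. There is an analytic datum for (\ref{NS}) on $\mathbb{T}^d$ such that, for every $t>0$, the map $\epsilon\mapsto u(t,\epsilon)\in L^2$ has no analytic continuation
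to any point with $\re\epsilon<0$.
\end{prop}
\begin{proof} We take $\phi=(h(x_2),0,\ldots,0)$ with $h(x_2)=\sum_{k\in\mathbb{Z}}e^{-|k|}e^{ikx_2}$. The nonlinear term vanishes, and the Fourier coefficients of the first component of
the solution are $e^{-|k|-\epsilon tk^2}$. This formula persists under analytic continuation, and it is unbounded in $k$ when $\re\epsilon<0$.
\end{proof}

The second example shows that the gradient catastrophe is a true barrier, even pointwise in $x$.

\begin{prop} Let $u$ solve $\partial_tu+u\partial_xu=\epsilon\partial_x^2u$ on $\mathbb{T}$, with a nonconstant real analytic datum $\phi$. Let $t>1/\max(-\phi')$. Then, for all $x$ in some
open interval, $u(t,x,\cdot)$ is not the Borel sum of any series.
\end{prop}
\begin{proof} Let $\Phi(y)=(x-y)^2/(2t)+\int_0^y\phi$. Its critical points are the solutions of $x=y+t\phi(y)$. The right hand side is analytic and not monotone. So, for $x$ in some interval,
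$\Phi$ has finitely many critical points $y_j(x)$, at least two in number and all nondegenerate. Since $\partial_x(\Phi(y_i)-\Phi(y_j))=(y_j-y_i)/t\neq0$, the critical values are distinct
on a smaller interval. We fix $x$ there.

Suppose that $u(t,x,\cdot)$ extends holomorphically to some $D_R$, with a limit $a$ at $0$. By the Cole-Hopf formula and analytic continuation,
$$ \int_{\mathbb{R}}\Big(\frac{x-y}{t}-a\Big)e^{-\Phi(y)/(2\epsilon)}dy=(u(t,x,\epsilon)-a)\int_{\mathbb{R}}e^{-\Phi(y)/(2\epsilon)}dy\qquad\mbox{on }D_R. $$
We take $1/\epsilon=2R+2im$ and let $m\to+\infty$. By the stationary phase formula, the right hand side is $o(m^{-1/2})$, and the left hand side is
$$ m^{-1/2}\Big(\sum_jc_j\Big(\frac{x-y_j}{t}-a\Big)e^{-im\Phi(y_j)}+o(1)\Big),\qquad c_j\neq0. $$
The frequencies $\Phi(y_j)$ are distinct and at most one coefficient vanishes. Hence the sum does not tend to $0$, which is a contradiction.
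\end{proof}

The last example shows that the symmetry of the viscosity cannot be replaced by dissipativity.

\begin{prop} Let $A,B$ be real constant matrices, with $A$ symmetric and $B+B^\top$ positive definite. Assume that $A+bB$ has a nonreal eigenvalue for some $b\in\mathbb{R}$. Then, for
each $t>0$, there is a real analytic datum on $\mathbb{T}$ such that the solution $u(t,\epsilon)$ of $\partial_tu=A\partial_xu+\epsilon B\partial_x^2u$ is not a Borel sum with values in $L^2$.
\end{prop}
\begin{proof} We have $b\neq0$. Define $\epsilon_k$ by $1/\epsilon_k=k^{1/2}+ik/b$. For each $R$, it lies in $D_R$ when $k$ is large, and
$$ ikA-\epsilon_kk^2B=ik(A+bB+o(1)). $$
The nonreal eigenvalues of $A+bB$ come in conjugate pairs. So, for $k\geq k_0$, the matrix above has a unit eigenvector $\psi_k$ whose eigenvalue has real part at least $2ck$, with $c>0$. We take
$$ \phi=\sum_{k\geq k_0}e^{-ckt}(\psi_ke^{ikx}+\bar\psi_ke^{-ikx}). $$
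The $k-$th Fourier coefficient of any holomorphic extension of $u(t,\cdot)$ to $D_R$ has norm at least $e^{ckt}$ at $\epsilon_k$. Hence no such extension is bounded.
\end{proof}

\end{document}
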